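\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=160mm,textheight=220mm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title[The $N$-Body Problem of Electrodynamics on the Line]
{Existence and Properties of Global Solutions to the $N$-Body Problem
of Wheeler--Feynman Electrodynamics on the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
$$
\frac{d}{dt}\frac{m_i\dot x_i}{\sqrt{1-\dot x_i^2}}
=\sum_{j\ne i}\sgn(i-j)\,k_{ij}\big(\alpha_-E^-_{ij}+\alpha_+E^+_{ij}\big)
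\qquad(i=1,\dots,N)
$$
for $N$ like point charges on a line. Here $E^-_{ij}$ and $E^+_{ij}$ are the
retarded and advanced Li\'enard--Wiechert fields, $\alpha_\pm>0$, and
$\alpha_-+\alpha_+=1$; the Wheeler--Feynman equations correspond to
$\alpha_\pm=1/2$. For every $N$, and with no restriction on the energy, we prove
that all incoming asymptotic data are attained by global solutions, and that
every global solution has such data. Global existence was known for two charges.
We also show that any past history can be continued to the whole future, and we
give an explicit condition under which instantaneous positions and velocities are
attained by a global solution. The proofs rest on a weighted momentum inequality
along light rays.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In the electrodynamics of Fokker, Schwarzschild, Tetrode, Wheeler, and Feynman
(see \cite{WF}), a point charge is driven directly by the retarded and advanced
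fields of the other charges. The equations of motion thus contain both delayed
and advanced arguments, which depend on the state and are unbounded. They have no
local theory, and the existence of solutions is a long-standing problem (see
\cite{BDD,DH,DHa}).

Our aim is to solve this problem for an arbitrary number $N\ge2$ of like charges
moving on a line. With the speed of light equal to one, their positions
$x_1<\dots<x_N$ obey
\begin{equation}\label{1.1}
\frac{d}{dt}\frac{m_i\dot x_i(t)}{\sqrt{1-\dot x_i(t)^2}}
=\sum_{j\ne i}\sigma_{ij}k_{ij}\big(\alpha_-E^-_{ij}(t)+\alpha_+E^+_{ij}(t)\big)
\qquad(i=1,\dots,N).
\end{equation}
Here $m_i>0$ are the masses, $k_{ij}=k_{ji}>0$ are the products of the charges,
$\sigma_{ij}=\sgn(i-j)$, $\alpha_\pm>0$, $\alpha_-+\alpha_+=1$, and
\begin{equation}\label{1.2}
E^\pm_{ij}(t)=\frac{1\mp\sigma_{ij}\dot x_j(t^\pm_{ij})}{1\pm\sigma_{ij}\dot x_j(t^\pm_{ij})}\,
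\frac1{(r^\pm_{ij})^2},\qquad
t^\pm_{ij}=t\pm r^\pm_{ij},\qquad r^\pm_{ij}=|x_i(t)-x_j(t^\pm_{ij})|.
\end{equation}

Let $J\subseteq\RR$ be a closed interval. We call $x\in C^1(\RR;\RR^N)$ with
$|\dot x_i|<1$ a solution to \eqref{1.1} on $J$ if it is of class $C^2$ on $J$
and, for each $t\in J$, we have $x_1(t)<\dots<x_N(t)$, the times $t_{ij}^\pm$
exist, and \eqref{1.1} holds. A solution on $\RR$ is called global. We do not
assume that the speeds stay away from one.

Three side conditions are considered: a prescribed past,
\begin{equation}\label{1.3}
x(t)=\varphi(t)\qquad\text{for }t\le0,
\end{equation}
Newtonian data,
\begin{equation}\label{1.4}
x(0)=x^0,\qquad\dot x(0)=v^0,
\end{equation}
and asymptotic data as $t\to-\infty$,
\begin{equation}\label{1.5}
x_i(t)=u_it-\lambda_i(u)\ln|t|+a_i+O\Big(\frac{\ln|t|}{|t|}\Big),\qquad
\dot x_i(t)=u_i+O\Big(\frac1{|t|}\Big),
\end{equation}
where
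$$
\lambda_i(u)=\frac{(1-u_i^2)^{3/2}}{m_i}\sum_{j\ne i}\sigma_{ij}k_{ij}\frac{1-u_j^2}{(u_i-u_j)^2}.
$$

Apart from explicit circular orbits \cite{Sch} and perturbative results, the
global existence theorems for point charges with $\alpha_\pm=1/2$ that we know of
all concern two like charges on a line. Driver \cite{Dr}, and later Hoag and
Driver \cite{HD}, treated Newtonian data for the mirror-symmetric motion of two
identical, distant charges. Bauer \cite{Ba} solved the problem \eqref{1.1},
\eqref{1.5} for $N=2$, and Bauer, Deckert, D\"urr, and Hinrichs \cite{BDDH} gave a
shorter proof. Deckert and Hinrichs \cite{DH} obtained, again for $N=2$, solutions
on a half-line from a prescribed piece of trajectory. They pointed out that
Newtonian data did not give them control of the velocity factors in \eqref{1.2}.
For more charges, existence was proved in \cite{BDD}, but for extended charges and
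on finite time intervals.

The estimates for $N=2$ use the fact that each acceleration has a fixed sign. This
fails for $N\ge3$. An inner charge may bounce between its neighbours many times,
and one has to exclude that it approaches the speed of light or that the charges
collide.

Our method is taken from the work of Aguerrea and Hakl \cite{AH} on scalar
equations $u'=\ell_0(u)-\ell_1(u)+f(u)$ with positive Volterra operators
$\ell_0,\ell_1$. They solve the equation on growing compact intervals, extending
functions by constants. The signs of the operators and a suitable weight give a
monotone quantity, and hence a bound independent of the interval, provided the
prescribed value lies below an explicit threshold. A limit then yields a global
solution, with no linearization and no contraction. The system \eqref{1.1} is not
of Volterra type, but it has a similar sign structure: charges on the left push to
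the right, and charges on the right push to the left. We use this to bound a
weighted sum of momenta taken along a light ray (Lemma~\ref{l4.2}).

For $\alpha_\pm=1/2$ the weights equal one, and the bound is a one-sided form of
the conservation law of \cite{WF}. What we add is the sign of its interaction
terms on a light ray, its survival under truncation, and the weights, which make a
conservation law unnecessary. Light-cone variables are standard for $N=2$ (see,
e.g., \cite{HL}). The Leray--Schauder degree was used in \cite{Ba,DH}, and the
passage from prescribed pasts to asymptotic data follows \cite{BDDH}.

Our results are limited to collinear motions of like charges. They do not cover
the purely retarded case $\alpha_+=0$ (for which see \cite{Tr,DH}), and they make
no claim of uniqueness.

Section~\ref{sec2} states the main results, and Section~\ref{sec3} specializes
them to $\alpha_\pm=1/2$. The auxiliary propositions are collected in
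Section~\ref{sec4}, and the theorems are proved in Section~\ref{sec5}.
Section~\ref{sec6} contains two applications.

\subsection{Basic notation}
We put
$$
m=\min_i m_i,\qquad k=\min_{i\ne j}k_{ij},\qquad\alpha=\min\{\alpha_-,\alpha_+\},\qquad
\rho=\frac{\alpha}{1-\alpha}\in(0,1],\qquad\mu=\rho^{N-1}.
$$

For $v\in(-1,1)^N$ and $y_1<\dots<y_N$,
$$
H(v)=\sum_i\frac{m_i}{\sqrt{1-v_i^2}},\qquad
\Pi^\pm(v)=\sum_i\frac{m_i(1\pm v_i)}{\sqrt{1-v_i^2}},\qquad
W(y)=\sum_{j<i}\frac{k_{ij}}{y_i-y_j}.
$$
Thus $H$ is the energy of free particles, $\Pi^\pm$ is their energy plus or minus
their momentum, and $W$ is the Coulomb energy. Note that $0<\Pi^\pm<2H$.

For $x\in C^1(\RR;\RR^N)$ with $|\dot x_i|<1$,
$$
\theta_i=\artanh\dot x_i,\qquad p_i=e^{\theta_i},\qquad q_i=e^{-\theta_i},\qquad
\xi_i(t)=t-x_i(t),\qquad\eta_i(t)=t+x_i(t).
$$
The functions $\xi_i$ and $\eta_i$ are strictly increasing, and
$d\eta_i=p_i^2\,d\xi_i$.

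\section{Main Results}\label{sec2}

\subsection{Existence theorems}

\begin{theo}\label{t2.1}
Let $\varphi\in C^1((-\infty,0];\RR^N)$, $\varphi_1(0)<\dots<\varphi_N(0)$, and
let $\Gamma\ge1$ be such that $|\artanh\dot\varphi_i(t)|\le\ln\Gamma$ for $t\le0$
and all $i$. Let $G\ge\Gamma$ satisfy
\begin{equation}\label{2.1}
2H(\dot\varphi(0))+4\Gamma^2W(\varphi(0))\le\mu mG.
\end{equation}
Then the problem \eqref{1.1}, \eqref{1.3} has a solution on $[0,+\infty)$ such that
\begin{equation}\label{2.2}
e^{|\theta_i(t)|}\le G\quad(1\le i\le N),\qquad
x_{i+1}(t)-x_i(t)\ge\frac{\alpha k}{mG^3}\quad(1\le i<N)
\end{equation}
for $t\ge0$.
\end{theo}

\begin{rem}
The inequality \eqref{2.1} holds for every large $G$, so it does not restrict
$\varphi$.
\end{rem}

\begin{theo}\label{t2.2}
Let $x^0_1<\dots<x^0_N$, $v^0\in(-1,1)^N$, and
\begin{equation}\label{2.3}
32\,H(v^0)\,W(x^0)\le\mu^2m^2.
\end{equation}
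Then the problem \eqref{1.1}, \eqref{1.4} has a global solution. It satisfies
\eqref{2.2} on $\RR$ with $G=4H(v^0)/(\mu m)$.
\end{theo}

\begin{rem}
For any velocities, \eqref{2.3} holds once the charges are far enough apart at
$t=0$. The solution need not be close to a free motion, since the charges may later
scatter at relativistic speeds. We do not claim that \eqref{2.3} is optimal.
\end{rem}

\begin{theo}\label{t2.3}
For every $1>u_1>\dots>u_N>-1$ and every $a\in\RR^N$, the problem \eqref{1.1},
\eqref{1.5} has a global solution.
\end{theo}

\begin{rem}
For $N=2$ and $\alpha_\pm=1/2$, this is the theorem of \cite{Ba,BDDH}. By
Theorem~\ref{t2.4} below, no other behaviour at $-\infty$ is possible.
\end{rem}

\subsection{Properties of solutions}

\begin{theo}\label{t2.4}
Let $x$ be a global solution to \eqref{1.1}. Then $\sup_{\RR}|\dot x_i|<1$ for all
$i$, and \eqref{1.5} holds as $t\to-\infty$ for some $a\in\RR^N$ and
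$u_1>\dots>u_N$. As $t\to+\infty$, it holds with some $\tilde a\in\RR^N$ and
$\tilde u_1<\dots<\tilde u_N$ in place of $a$ and $u$.
\end{theo}

\begin{theo}\label{t2.5}
Let $x$, $u$, $\tilde u$ be as in Theorem~\ref{t2.4}. Then, for $t\in\RR$,
\begin{equation}\label{2.4}
\mu m_ie^{\pm\theta_i(t)}\le\Pi^\pm(u)\quad(1\le i\le N),\qquad
r^-_{ji}(t)\ge\frac{2\alpha_+\mu k_{ij}}{\Pi^+(u)}\quad(j<i).
\end{equation}
Moreover,
\begin{equation}\label{2.5}
\mu\,\Pi^\pm(u)\le\Pi^\pm(\tilde u)\le\mu^{-1}\Pi^\pm(u).
\end{equation}
\end{theo}

\begin{rem}
By \eqref{2.5}, scattering changes the total energy by a factor between $\mu$ and
$1/\mu$, whatever the masses, the charges, and the incoming data are.
\end{rem}

\section{Equation with time-symmetric interaction}\label{sec3}

For the Wheeler--Feynman equations we have $\mu=1$, and the theorems of
Section~\ref{sec2} immediately give the following.

\subsection{Existence theorems}

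\begin{cor}\label{c3.1}
Let $\alpha_\pm=1/2$. A pair $(u,a)\in(-1,1)^N\times\RR^N$ is the asymptotic datum
of a global solution to \eqref{1.1} if and only if $u_1>\dots>u_N$. Newtonian data
with $x_1^0<\dots<x_N^0$ are attained by a global solution whenever
$32H(v^0)W(x^0)\le m^2$.
\end{cor}

\subsection{Properties of solutions}

\begin{cor}\label{c3.2}
Let $\alpha_\pm=1/2$. Every global solution to \eqref{1.1} has
$\Pi^\pm(\tilde u)=\Pi^\pm(u)$, and
$$
m_ie^{\pm\theta_i(t)}\le\Pi^\pm(u),\qquad r_{ji}^-(t)\ge k_{ij}/\Pi^+(u)\quad(j<i)
\qquad\text{for }t\in\RR.
$$
\end{cor}

The equality recovers the conservation of energy and momentum from \cite{WF}.

\section{Auxiliary Propositions}\label{sec4}

\subsection{Preliminaries}

We use the homotopy invariance of the degree in the following form.

\begin{prop}[Leray and Schauder \cite{LS}]\label{p4.1}
Let $B$ be a Banach space, $n>0$, and let $U$ be a bounded, relatively open subset
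of $[0,n]\times B$ containing $(0,0)$. Let $A:\overline U\to B$ be continuous with
relatively compact range, and let $A(0,w)=0$ whenever $(0,w)\in\overline U$.
Assume that every $(b,w)\in\overline U$ with $w=A(b,w)$ belongs to $U$. Then
$w=A(n,w)$ for some $(n,w)\in U$.
\end{prop}

The system \eqref{1.1} has two symmetries. The \emph{reflection}
$x_i\mapsto-x_{N+1-i}$ relabels the charges and interchanges $p$ and $q$. The
\emph{time reversal} $x(t)\mapsto x(-t)$ interchanges $\alpha_-$ and $\alpha_+$.
Neither changes $m$, $k$, $\alpha$, or $\mu$.

Let $|\dot x_i|<1$ on $\RR$ and $x_1(t)<\dots<x_N(t)$. The function
$s\mapsto\pm(s-t)-|x_i(t)-x_j(s)|$ is strictly monotone, so $t^\pm_{ij}$ is unique
if it exists. Moreover, $x_i(t)-x_j(t^\pm_{ij})$ has the sign $\sigma_{ij}$, because
otherwise $x_j$ would cover a distance larger than $r_{ij}^\pm$ in the time
$r^\pm_{ij}$. Hence, for $j<i$,
\begin{equation}\label{4.1}
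\xi_j(t^-_{ij})=\xi_i(t),\qquad\eta_j(t^+_{ij})=\eta_i(t),\qquad
\eta_i(t^-_{ji})=\eta_j(t),\qquad\xi_i(t^+_{ji})=\xi_j(t).
\end{equation}
In particular, all these times increase strictly with $t$.

\begin{lemma}\label{l4.1}
Let $x\in C^1(\RR;\RR^N)$, $|\dot x_i|\le V<1$ on $\RR$, and
$x_1(t)<\dots<x_N(t)$. Then the times $t_{ij}^\pm$ exist. If $\bar v^\pm_{ij}$ is
the mean value of $\dot x_j$ between $t$ and $t^\pm_{ij}$, then
\begin{equation}\label{4.2}
r^\pm_{ij}=\frac{|x_i(t)-x_j(t)|}{1\pm\sigma_{ij}\bar v^\pm_{ij}},\qquad
\alpha_-E^-_{ij}+\alpha_+E^+_{ij}=\frac{g_{ij}(t)}{(x_i(t)-x_j(t))^2},
\end{equation}
where
\begin{equation}\label{4.3}
g_{ij}(t)=\sum_\pm\alpha_\pm
\frac{1\mp\sigma_{ij}\dot x_j(t^\pm_{ij})}{1\pm\sigma_{ij}\dot x_j(t^\pm_{ij})}
\big(1\pm\sigma_{ij}\bar v^\pm_{ij}\big)^2
\end{equation}
lies between two positive constants depending only on $V$.
\end{lemma}

\begin{proof}
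The monotone function above has slope at least $1-V$ in absolute value, so it has
a zero. Inserting $x_j(t^\pm_{ij})=x_j(t)\pm r^\pm_{ij}\bar v^\pm_{ij}$ into
$r^\pm_{ij}=\sigma_{ij}(x_i(t)-x_j(t^\pm_{ij}))$ gives the first equality in
\eqref{4.2}. The rest follows from \eqref{1.2}.
\end{proof}

\subsection{A priori estimates}

Let $-\infty\le b_0\le0\le b\le+\infty$, and let $\chi$ be the characteristic
function of $[b_0,b]\cap\RR$. We introduce the truncated system
\begin{equation}\label{4.4}
m_i\frac{d}{dt}\sinh\theta_i(t)=F_i(t),\qquad
F_i(t)=\sum_{j\ne i}\sigma_{ij}k_{ij}\sum_\pm\alpha_\pm\chi(t^\pm_{ij})E^\pm_{ij}(t).
\end{equation}
It coincides with \eqref{1.1} if $b_0=-\infty$ and $b=+\infty$. In that case
$[0,b]$ means $[0,+\infty)$.

\begin{lemma}\label{l4.2}
Let $x\in C^1(\RR;\RR^N)$, $|\dot x_i|<1$. On $[0,b]$, let $x_1<\dots<x_N$, let
the times $t^\pm_{ij}$ exist, let $\theta_i$ be locally absolutely continuous, and
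let \eqref{4.4} hold almost everywhere. Assume that
$$
e^{|\theta_j(s)|}\le\Gamma\qquad\text{for }s\in[t^-_{ij}(0),0],\quad i\ne j,
$$
and put $S^\pm=\Pi^\pm(\dot x(0))+4\Gamma^2W(x(0))$. Then, for $t\in[0,b]$,
\begin{equation}\label{4.5}
\mu m_\nu e^{\pm\theta_\nu(t)}\le S^\pm\quad(1\le\nu\le N),\qquad
r^-_{\nu i}(t)\ge\frac{2\alpha_+\mu k_{i\nu}}{S^+}\quad(\nu<i).
\end{equation}
If $b=+\infty$ and $\dot x(t)\to\tilde u\in(-1,1)^N$ as $t\to+\infty$, then also
\begin{equation}\label{4.6}
\mu\,\Pi^\pm(\tilde u)\le S^\pm.
\end{equation}
\end{lemma}

\begin{proof}
By reflection, it suffices to prove the statements with $S^+$. Write
$d_{ij}=x_i(0)-x_j(0)$ for $j<i$.

\emph{Step 1: impulses.} Since $\dot\eta_i=p_i/\cosh\theta_i$, the system
\eqref{4.4} reads $m_i\,dp_i=F_i\,d\eta_i$. Fix $j<i$. By \eqref{4.1}, these two
charges interact along light segments of two kinds, which we call links.

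A \emph{right link} starts on the world line $j$ and ends on the world line $i$.
Both ends have the same coordinate $\xi$, and $R=\eta_i-\eta_j$ is twice its spatial
length. A \emph{left link} starts on the world line $i$ and ends on the world line
$j$. Both ends have the same coordinate $\eta$, and $D=\xi_j-\xi_i$ is twice its
spatial length. Here and below, a quantity with index $i$ or $j$ is evaluated at
the corresponding end. Note that $dD/d\eta=q_j^2-q_i^2$.

By \eqref{1.2} and $d\eta=p^2d\xi$, the links contribute as follows:
\begin{equation}\label{4.7}
\begin{array}{lcc}
&\text{to }m_i\,dp_i&\text{to }m_j\,dp_j\\[3pt]
\text{right link:}\quad&4\alpha_-k_{ij}\,p_i^2p_j^2R^{-2}\,d\xi\quad
&-4\alpha_+k_{ij}\,p_i^2p_j^2R^{-2}\,d\xi\\[3pt]
\text{left link:}&4\alpha_+k_{ij}\,q_j^2D^{-2}\,d\eta
&-4\alpha_-k_{ij}\,q_i^2D^{-2}\,d\eta.
\end{array}
\end{equation}
A contribution at one end is present exactly when the time of the other end lies
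in $[b_0,b]$. By the choice of $\rho$,
\begin{equation}\label{4.8}
\rho^{i-1}\alpha_-\le\rho^{j-1}\alpha_+,\qquad\rho^{i-1}\alpha_+\le\rho^{j-1}\alpha_-.
\end{equation}

\emph{Step 2: the weighted sum.} Fix $\nu$ and $t\in[0,b]$, and put
$\eta^*=\eta_\nu(t)$. Let $l\ge\nu$ be the largest index with $x_l(0)\le\eta^*$.
For $i\le l$, let $s_i$ be the largest $s\in[0,b]$ with $\eta_i(s)\le\eta^*$. It is
finite even if $b=+\infty$, because the ray $\eta=\eta^*$ meets every world line by
\eqref{4.1}. We have $s_\nu=t$. Since $\eta_1<\dots<\eta_N$ on $[0,b]$, we also have
$s_1\ge\dots\ge s_l$. Consider
$$
Q=\sum_{i\le l}\rho^{i-1}m_i\big(p_i(s_i)-p_i(0)\big).
$$
It is a weighted sum of integrals of the terms \eqref{4.7}. The terms in the last
column are negative, so any of them may be discarded in an upper bound. We discard
those due to charges with index larger than $l$. It remains to consider the pairs
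$j<i\le l$.

\emph{Step 3: right links.} Take a right link that contributes to $Q$ at its end
$i$. It ends at a time $s\in[0,s_i]$ and starts at a time $s'<s\le s_j$. If
$s'\ge0$, it also contributes to $Q$ at its end $j$, and by \eqref{4.8} the two
weighted contributions have a non-positive sum. If $s'<0$, then
$s'\ge t^-_{ij}(0)$, so $p_j\le\Gamma$ and $R\ge\eta_i-x_j(0)$. Since
$p_i^2d\xi=d\eta_i$, the right links of the pair contribute at most
$$
4\alpha_-k_{ij}\Gamma^2\int_{x_i(0)}^{+\infty}\frac{d\eta}{(\eta-x_j(0))^2}
=\frac{4\alpha_-k_{ij}\Gamma^2}{d_{ij}}.
$$

\emph{Step 4: left links.} Put $\beta=\eta_j(s_j)$. A left link contributes to $Q$
at its end $i$ exactly when it starts at a time $\ge0$, ends at a time $\le b$,
and has $\eta\le\eta^*$. This means $x_i(0)\le\eta\le\beta$. If $\beta<x_i(0)$,
there is no such link. Otherwise, each of these links ends at a time in $[0,s_j]$,
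and so it also contributes at its end $j$. By \eqref{4.8}, the left links of the
pair contribute at most
$$
4\alpha_+\rho^{i-1}k_{ij}\int_{x_i(0)}^{\beta}\frac{q_j^2-q_i^2}{D^2}\,d\eta
=4\alpha_+\rho^{i-1}k_{ij}\left(\frac1{D(x_i(0))}-\frac1{D(\beta)}\right).
$$
Here $D(x_i(0))\ge\xi_j(0)-\xi_i(0)=d_{ij}$. For $j=\nu$ we have
$\beta=\eta^*\ge x_i(0)$ and $D(\beta)=2r^-_{\nu i}(t)$.

\emph{Step 5: conclusion.} We add these bounds, keep the terms with $D(\beta)$
only for $j=\nu$, and use $\alpha_++\alpha_-\Gamma^2\le\Gamma^2$ and
$\mu\le\rho^{i-1}\le1$. This gives
\begin{equation}\label{4.9}
\mu\sum_{i\le l}m_ip_i(s_i)+2\alpha_+\mu\sum_{\nu<i\le l}\frac{k_{i\nu}}{r^-_{\nu i}(t)}\le S^+.
\end{equation}
Hence \eqref{4.5} holds, except possibly for its second inequality with $i>l$. In
that case $t^-_{\nu i}(t)<0$, and so
$$
2r^-_{\nu i}(t)\ge\xi_\nu(0)-\xi_i(0)=d_{i\nu}\ge\frac{k_{i\nu}}{W(x(0))}\ge\frac{4k_{i\nu}}{S^+}.
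$$
Finally, for $b=+\infty$ and $\nu=N$ we have $l=N$ and $s_i\ge t$. Letting
$t\to+\infty$ in \eqref{4.9} gives \eqref{4.6}.
\end{proof}

\subsection{Existence of solutions on a finite interval}

We treat Theorems~\ref{t2.1} and \ref{t2.2} together.

\emph{Case A.} The assumptions of Theorem~\ref{t2.1} hold. We put
$x^0=\varphi(0)$, $v^0=\dot\varphi(0)$, $I_b=[0,b]$, and $b_0=-\infty$.

\emph{Case B.} The assumptions of Theorem~\ref{t2.2} hold. We put
$\Gamma=G=4H(v^0)/(\mu m)$, $I_b=[-b,b]$, and $b_0=-b$.

In both cases
\begin{equation}\label{4.10}
1\le\Gamma\le G,\qquad2H(v^0)+4\Gamma^2W(x^0)\le\mu mG.
\end{equation}
Indeed, in Case B the condition \eqref{2.3} says precisely that
$4G^2W(x^0)\le2H(v^0)$. We write $d_0=\alpha k/(mG^3)$ and $V=\tanh\ln G$, so that
$1-V\ge G^{-2}$.

\begin{lemma}\label{l4.3}
In both cases, for every $n>0$ there is $x\in C^1(\RR;\RR^N)$ with $|\dot x_i|\le V$
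on $\RR$ that satisfies \eqref{1.4}, and also \eqref{1.3} in Case A, and has the
following properties on $I_n$: the $\theta_i$ are Lipschitz, \eqref{2.2} holds, and
\eqref{4.4} with $b=n$ holds almost everywhere.
\end{lemma}

\begin{proof}
Let $B=\{w\in C(I_n;\RR^N):w(0)=0\}$ with the maximum norm. Given $w\in B$, put
$\theta_i=\artanh v_i^0+w_i$ on $I_n$. Extend $\theta_i$ by a constant for $t>n$,
and in Case B also for $t<-n$. Put $x_i(t)=x_i^0+\int_0^t\tanh\theta_i(s)\,ds$,
except that $x=\varphi$ for $t\le0$ in Case A. Let $U$ be the set of all
$(b,w)\in[0,n]\times B$ such that
\begin{equation}\label{4.11}
e^{|\theta_i|}<G\ \text{ on }I_n\quad(1\le i\le N),\qquad
x_{i+1}-x_i>d_0\ \text{ on }I_b\quad(1\le i<N).
\end{equation}
This set is bounded and relatively open. It contains $(0,0)$, because
\eqref{4.10} gives $me^{|\theta_i(0)|}<2H(v^0)\le mG$ and
$x^0_{i+1}-x^0_i\ge k/W(x^0)>d_0$. On $\overline U$ the inequalities \eqref{4.11}
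hold in the non-strict form, and $|\dot x_i|\le V$ on $\RR$.

For $(b,w)\in\overline U$ and $t\in I_n$, define
$$
A(b,w)_i(t)=\int_0^t\frac{F_i(s)}{m_i\cosh\theta_i(s)}\,ds,
$$
where $F_i$ is given by \eqref{4.4} on $I_b$ and is zero outside $I_b$. Clearly
$A(0,w)=0$. By Lemma~\ref{l4.1}, the integrands are bounded uniformly on
$\overline U$, so the range of $A$ is relatively compact.

Next let $(b',w')\to(b,w)$ in $\overline U$. For $s$ in the interior of $I_b$, the
times $t_{ij}^\pm(s)$ and the fields $E^\pm_{ij}(s)$ converge. So do the factors
$\chi(t^\pm_{ij}(s))$, unless $|t^\pm_{ij}(s)|=b$. As these times increase
strictly, this excludes finitely many $s$. By dominated convergence, $A$ is
continuous.

Let $(b,w)\in\overline U$ and $w=A(b,w)$. Then \eqref{4.4} holds almost everywhere
on $I_b$, and $\theta$ is constant on each component of $I_n\setminus I_b$. We apply
Lemma~\ref{l4.2} to $x$, and in Case B also to its time reversal. The required bound
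by $\Gamma$ holds by assumption in Case A, and because $\Gamma=G$ in Case B. By
\eqref{4.10}, $S^\pm<\mu mG$. Therefore \eqref{4.5} gives $e^{|\theta_i|}<G$ on
$I_b$, and hence on $I_n$. Together with \eqref{4.2}, it also gives
$$
x_{i+1}(t)-x_i(t)\ge(1-V)\frac{2\alpha k}{mG}\ge2d_0\qquad\text{for }t\in I_b.
$$
Thus $(b,w)\in U$, and Proposition~\ref{p4.1} provides a fixed point with $b=n$.
\end{proof}

\subsection{Existence of solutions on the half-line and on $\RR$}

\begin{lemma}\label{l4.4}
Let $J=\RR$ or $J=[0,+\infty)$, $V<1$, and $d_0>0$. Let $x^n\in C^1(\RR;\RR^N)$,
$|\dot x^n_i|\le V$, and let the sequence $x^n(0)$ be bounded. If $J\ne\RR$, let
all $x^n$ coincide on $(-\infty,0]$. Assume that, on each compact interval
$I\subset J$ and for all large $n$, the function $x^n$ is a solution to \eqref{1.1}
with $x^n_{i+1}-x^n_i\ge d_0$. Then a subsequence converges in $C^1$ on compact
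intervals to a solution on $J$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l4.1}, the accelerations on $I$ are bounded uniformly for large $n$.
The Arzel\`a--Ascoli theorem gives a subsequence that converges in $C^1$ on compact
intervals. By \eqref{4.1} and $\dot\xi_j,\dot\eta_j\ge1-V$, the times $t^\pm_{ij}$
converge uniformly on $I$, and hence so do the fields. We can therefore pass to the
limit in the integrated form of \eqref{1.1}. The limiting right-hand side is
continuous, so the limit is of class $C^2$ on $J$.
\end{proof}

\subsection{Properties of a solution near $-\infty$}

In this subsection $1>u_1>\dots>u_N>-1$ are fixed, and $\lambda_i=\lambda_i(u)$. We
choose $\delta>0$ such that $4\delta\le\min_i(u_i-u_{i+1})$ and
$\kappa=\max_i|u_i|+\delta<1$, and put $L=(1+\kappa)/(1-\kappa)$. Whenever
Lemma~\ref{l4.1} applies, \eqref{1.1} can be written as $\ddot x_i=f_i$, where
\begin{equation}\label{4.12}
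f_i(t)=\frac{(1-\dot x_i(t)^2)^{3/2}}{m_i}\sum_{j\ne i}\frac{\sigma_{ij}k_{ij}\,g_{ij}(t)}{(x_i(t)-x_j(t))^2}.
\end{equation}

\begin{lemma}\label{l4.5}
Let $x\in C^1(\RR;\RR^N)$, $|\dot x_i|\le V<1$ on $\RR$, $\tau<0$, and
\begin{equation}\label{4.13}
|x_i(t)-u_it|\le\delta|t|\qquad\text{for }t\le\tau\text{ and all }i.
\end{equation}
Then $|f_i(t)|\le C/t^2$ for $t\le\tau$. If, in addition,
$|\dot x_i(t)-u_i|\le K/|t|$ for $t\le\tau$ and all $i$, then
\begin{equation}\label{4.14}
\Big|f_i(t)-\frac{\lambda_i}{t^2}\Big|\le\frac{C}{|t|^3}\Big(K+\max_j|x_j(t)-u_jt|\Big)
\qquad\text{for }t\le L\tau.
\end{equation}
The constant $C$ depends only on $V$, $u$, $\delta$, and the coefficients of
\eqref{1.1}.
\end{lemma}

\begin{proof}
By \eqref{4.13}, $x_{i+1}(t)-x_i(t)\ge2\delta|t|$ for $t\le\tau$. This proves the
first assertion, and also
$$
\big|(x_i(t)-x_j(t))^{-2}-(u_i-u_j)^{-2}t^{-2}\big|\le C|t|^{-3}\max_l|x_l(t)-u_lt|.
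$$
Let $t\le L\tau$ and $s=t/L$. Then
$|x_i(t)-x_j(s)|\le\kappa(|t|+|s|)=s-t$, so $t^+_{ij}\le s\le\tau$. Consequently,
$|\dot x_j-u_j|\le LK/|t|$ on $[t^-_{ij},t^+_{ij}]$. The expression \eqref{4.3} is a
smooth function of the velocities occurring in it, and it equals $1-u_j^2$ when
they all equal $u_j$. Hence $|g_{ij}(t)-(1-u_j^2)|\le CK/|t|$. Similarly,
$(1-\dot x_i^2)^{3/2}$ differs from $(1-u_i^2)^{3/2}$ by at most $CK/|t|$. Now
\eqref{4.14} follows from \eqref{4.12}.
\end{proof}

Given $a\in\RR^N$, put $X_i(t)=u_it-\lambda_i\ln|t|+a_i$ for $t<0$. Choose
$T_0\ge3$ such that
\begin{equation}\label{4.15}
|X_i(t)-u_it|\le\frac\delta2|t|,\qquad|\dot X_i(t)|\le\kappa\qquad\text{for }t\le-T_0.
\end{equation}
The next assertion is an $N$-body version of \cite[Lemma~1]{BDDH}.

\begin{lemma}\label{l4.6}
For every $V<1$ there are $T\ge T_0$ and $C>0$ with the following property. If
$n\ge T$ and $x$ is a solution to \eqref{1.1} on $[-n,+\infty)$ with $x=X$ on
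$(-\infty,-n]$ and $|\dot x_i|\le V$ on $\RR$, then
\begin{equation}\label{4.16}
|x_i(t)-X_i(t)|\le C\frac{\ln|t|}{|t|},\qquad
|\dot x_i(t)-\dot X_i(t)|\le C\frac{\ln|t|}{t^2}\qquad\text{for }t\le-T.
\end{equation}
\end{lemma}

\begin{proof}
Put $y=x-X$ and $M(\tau)=\max\{|y_i(t)|:t\le\tau,\ 1\le i\le N\}$. The constants
below do not depend on $n$, $x$, or $\tau$. Suppose that $\tau\in[-n,-T_0]$ and
\begin{equation}\label{4.17}
M(\tau)\le\delta|\tau|/2.
\end{equation}
Then \eqref{4.13} holds. Since $\ddot X_i=\lambda_i/t^2$, Lemma~\ref{l4.5} gives
$|\ddot y_i|\le C_1/t^2$ on $(-n,\tau]$. As $y=0$ on $(-\infty,-n]$, we get
\begin{equation}\label{4.18}
|\dot y_i(t)|\le C_1/|t|\qquad\text{for }t\le\tau.
\end{equation}
Thus \eqref{4.14} applies with $K=C_1+\max_i|\lambda_i|$, and yields
$|\ddot y_i(t)|\le C_2(M(\tau)+\ln|t|)/|t|^3$ for $-n<t\le L\tau$. Integrating twice,
\begin{equation}\label{4.19}
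|\dot y_i(t)|\le C_3\frac{M(\tau)+\ln|t|}{t^2},\qquad
|y_i(t)|\le C_3\frac{M(\tau)+\ln|t|}{|t|}\qquad\text{for }t\le L\tau.
\end{equation}
By \eqref{4.18}, $y_i$ changes by at most $C_1\ln L$ on $[L\tau,\tau]$. Hence
$$
M(\tau)\le\frac{C_3}{|\tau|}M(\tau)+C_4,\qquad C_4=C_3+C_1\ln L.
$$
Put $T_1=\max\{T_0,2C_3,5C_4/\delta\}$ and $T=LT_1$. For $\tau\in[-n,-T_1]$, we
have shown that \eqref{4.17} implies $M(\tau)\le2C_4<\delta|\tau|/2$. The function
$M$ is continuous and $M(-n)=0$. Therefore $M(-T_1)\le2C_4$, and \eqref{4.19} with
$\tau=-T_1$ gives \eqref{4.16}.
\end{proof}

\section{Proofs}\label{sec5}

\begin{proof}[Proof of Theorems~\ref{t2.1} and \ref{t2.2}]
Let $J=[0,+\infty)$ in Case A and $J=\RR$ in Case B. For each positive integer $n$,
let $x^n$ be given by Lemma~\ref{l4.3}. On a compact interval $I\subset J$,
\eqref{4.2} shows that the times $t^\pm_{ij}$ are bounded independently of $n$. For
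large $n$, all the factors $\chi(t_{ij}^\pm)$ thus equal one on $I$, and $x^n$ is a
solution to \eqref{1.1} on $I$. Lemma~\ref{l4.4} yields a solution on $J$. The side
condition and the estimates \eqref{2.2} pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2.3}]
For $n\ge T_0$, apply Theorem~\ref{t2.1} with the initial time $-n$ and the past
$X$. By \eqref{4.15}, we may take $\Gamma=\sqrt L$, and both $H(\dot X(-n))$ and
$W(X(-n))$ are bounded in $n$. One constant $G$ therefore satisfies \eqref{2.1} for
all $n$. We obtain solutions $x^n$ on $[-n,+\infty)$ which equal $X$ on
$(-\infty,-n]$, satisfy \eqref{2.2} for $t\ge-n$, and have
$|\dot x^n_i|\le V=\tanh\ln G$ on $\RR$.

By Lemma~\ref{l4.6}, they satisfy \eqref{4.16} for $n\ge T$. In particular,
$x^n(-T)$ is bounded, and hence so is $x^n(0)$. By Lemma~\ref{l4.4}, a subsequence
converges to a global solution. This solution satisfies \eqref{4.16}, and thus
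\eqref{1.5}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2.4}]
The intervals $[t^-_{ij}(0),0]$ are compact, so Lemma~\ref{l4.2} applies with
$b_0=-\infty$, $b=+\infty$, and some $\Gamma$. It also applies to the time reversal
of $x$. Hence $|\dot x_i|\le V<1$ on $\RR$. By Lemma~\ref{l4.1},
\begin{equation}\label{5.1}
m_i\frac d{dt}\sinh\theta_i=\sum_{j<i}\frac{k_{ij}g_{ij}}{(x_i-x_j)^2}
-\sum_{j>i}\frac{k_{ij}g_{ij}}{(x_i-x_j)^2},
\end{equation}
where the $g_{ij}$ lie between positive constants. The convergence of the velocities
now follows as for classical repelling particles on a line (cf.\ \cite{Mo}); we give
the details.

We show by induction on $i$ that $(x_i-x_j)^{-2}$ is integrable on $\RR$ for all
$j>i$. The first sum in \eqref{5.1} is empty for $i=1$, and is integrable by the
induction hypothesis for $i>1$. Since $\theta_i$ is bounded, the second sum, whose
terms are positive, is integrable too. This proves the claim. Consequently, the limits
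$u_i=\dot x_i(-\infty)$ exist, and the order of the charges forces
$u_1\ge\dots\ge u_N$.

Suppose that $u_j=\dots=u_i$ is a maximal block of equal limits with $j<i$. Put
$\Delta=x_i-x_j$ and $z=\sinh\theta_i-\sinh\theta_j$. As $t\to-\infty$, we have
$\Delta=o(|t|)$ and $z\to0$, while the charges outside the block are at distances
of order $|t|$ from it. Inside the block, all the forces on the charge $i$ are
positive and all those on the charge $j$ are negative. So there are $c,C>0$ such that
$$
\dot z\ge\frac{c}{\Delta^2}-\frac C{t^2}>0\qquad\text{near }-\infty.
$$
Hence $z>0$ and $\dot\Delta>0$ there, and $\Delta$ is bounded near $-\infty$. This
contradicts the integrability of $\Delta^{-2}$. Thus $u_1>\dots>u_N$.

Now \eqref{4.13} holds for some $\tau$. Lemma~\ref{l4.5} first gives
$\ddot x_i=O(t^{-2})$, whence $\dot x_i=u_i+O(|t|^{-1})$ and
$x_i=u_it+O(\ln|t|)$. Then \eqref{4.14} gives
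$\ddot x_i=\lambda_i(u)t^{-2}+O(|t|^{-3}\ln|t|)$, and two integrations yield
\eqref{1.5}. The statement at $+\infty$ follows by time reversal, because
$\lambda_i(-u)=\lambda_i(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2.5}]
Apply Lemma~\ref{l4.2} with $b_0=-\infty$, $b=+\infty$, and an arbitrary initial
time $t_0$ in place of $0$. By Theorem~\ref{t2.4}, one $\Gamma$ serves for all
$t_0$, and $W(x(t_0))\to0$ as $t_0\to-\infty$. Hence $S^\pm\to\Pi^\pm(u)$. In the
limit, \eqref{4.5} becomes \eqref{2.4}, and \eqref{4.6} becomes the second
inequality in \eqref{2.5}. The time reversal of $x$ has incoming velocities
$-\tilde u$ and outgoing velocities $-u$. Since $\Pi^\pm(-v)=\Pi^\mp(v)$, the same
argument applied to it gives the first inequality.
\end{proof}

\section{Applications}\label{sec6}

We end with two consequences for the Wheeler--Feynman equations, $\alpha_\pm=1/2$.

\medskip
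\noindent\textbf{Point charges in three-dimensional space:}
If a charge moves along a line, then at the points of that line its
Li\'enard--Wiechert field has no magnetic, transverse, or acceleration-dependent
part. For charges on a common line, the three-dimensional equations therefore reduce
to \eqref{1.1}, \eqref{1.2} (see \cite{DH}). Corollaries~\ref{c3.1} and \ref{c3.2}
give the following.

\begin{theo}
Let $N\ge2$ like point charges with arbitrary masses be given. Let
$\mathbf e\in\RR^3$ be a unit vector, and let $u_1,\dots,u_N\in(-1,1)$ be distinct.
Then the three-dimensional Wheeler--Feynman equations have a collision-free solution
on $\RR$ with incoming velocities $u_1\mathbf e,\dots,u_N\mathbf e$. In particular,
global solutions of arbitrarily large centre-of-mass energy exist for every $N$.
\end{theo}

\begin{proof}
Relabel the charges so that $u_1>\dots>u_N$, take a global solution $x$ to
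\eqref{1.1}, \eqref{1.5}, and consider the trajectories $x_i(t)\mathbf e$. The
centre-of-mass energy $\sqrt{\Pi^+(u)\Pi^-(u)}$ tends to infinity as $u_1\to1$ with
the other velocities fixed.
\end{proof}

\noindent\textbf{A chain of identical charges at rest:}
The configuration studied in \cite{Dr} consists of two identical charges that are
at rest at $t=0$. Its analogue for $N$ charges is covered by Theorem~\ref{t2.2}.

\begin{theo}
Let $m_i=m$, $k_{ij}=k$, $v^0=0$, and
$$
x^0_{i+1}-x^0_i\ge32\,\frac km\,N^2\ln N\qquad(1\le i<N).
$$
Then the problem \eqref{1.1}, \eqref{1.4} has a global solution, and the distance
between any two charges grows linearly as $t\to\pm\infty$.
\end{theo}

\begin{proof}
If $d$ is the smallest initial gap, then $H(v^0)=Nm$ and
$$
W(x^0)\le\frac kd\sum_{l=1}^{N-1}\frac{N-l}{l}=\frac{kN}d\sum_{l=2}^N\frac1l\le\frac{kN\ln N}{d}.
$$
Hence \eqref{2.3} holds with $\mu=1$, and it remains to apply Theorems~\ref{t2.2}
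and \ref{t2.4}.
\end{proof}

\end{document}
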